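\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\newtheorem*{claim}{Claim}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim.}}{\hfill$\dashv$\medskip}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\kk}{\Bbbk}
\newcommand{\inv}{^{-1}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\dcl}{dcl}
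\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Definable groups in dense pairs]{The groups definable in dense pairs of topological structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model Theory, Dense Pairs, Definable Groups, Quasi-homomorphisms}
\subjclass{03C64, 03C45, 03C60}

\begin{abstract}
We determine all groups definable in a dense pair $(M,E)$ of real closed or $p$-adically closed fields. Up to definable isomorphism, they are exactly the preimages $F\inv(H(E))$, where $H$ is an algebraic group over $E$ and $F$ is a semialgebraic map from a semialgebraic group to $H(M)$ which is a homomorphism up to finitely many errors, all in $H(E)$. The analogous result holds for every stably controlled geometric theory of topological rings, and fails for the real field with restricted analytic functions.

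We deduce a conjecture of Eleftheriou, G\"unayd\i n and Hieronymi for dense pairs of real closed fields. We also answer a question of Baro by exhibiting a small group which is not definably isomorphic to any group definable in $E$.
\end{abstract}

\maketitle

\section*{Introduction}

A dense pair $(M,E)$ consists of a topological structure $M$, in a language $\LL$, and a proper dense elementary substructure $E$, named by a predicate $P$. Van den Dries \cite{vD98} analysed the definable sets of such pairs in the o-minimal case, and Berenstein, Dolich and Onshuus \cite{BDO11} treated a wider class which includes the $p$-adics. Two kinds of groups are visibly definable in the language $\LL^P=\LL\cup\{P\}$: those definable in $M$ and those definable in $E$. The latter are \emph{small}, meaning that they are contained in the image of a power of $E$ under an $\LL$-definable map. For belles paires of stable structures, Blossier and Martin-Pizarro \cite{BlM14} showed that every definable group is, up to isogeny, an extension of a group of the second kind by one of the first.

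For dense pairs, Baro and Martin-Pizarro \cite[Theorem B]{BM21} obtained a local result, modelled on the theorem of Hrushovski and Pillay \cite{HP94}. They consider a geometric theory $T$ of topological rings which is \emph{stably controlled} by a strongly minimal $\LL^0$-theory, in the way that real closed and $p$-adically closed fields are controlled by algebraically closed fields. If $T$ has NIP, they prove that a definable group contained in a power of $E$ has a locally $\LL^0$-definable group law. If $T$ also eliminates imaginaries, this holds for all small groups. They ask what can be said globally.

The global results obtained since then are embedding theorems. In the o-minimal case, Eleftheriou \cite{E20} embedded small groups densely into $\LL$-definable groups, and in \cite{E21} he characterised the groups which are themselves $\LL$-definable. Pillay, Point and Rideau-Kikuchi \cite{PPR25}, extending \cite{PPP22}, embedded every group definable in a geometric field with generic derivations into an $\LL$-interpretable group. This applies to dense pairs of real closed or $p$-adically closed fields, with $E$ as the field of constants, but the embedding uses the derivation. These embedding theorems do not say which subgroups occur. Our main result does, and it needs neither smallness, nor NIP, nor elimination of imaginaries in $T$.

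The \emph{defect} of a map $F\colon K\to H$ between two groups is the set
\[D(F)=\{F(g)F(h)F(gh)\inv \mid g,h\in K\}.\]
We call $F$ a \emph{quasi-homomorphism} if its defect is finite.

\begin{teoA}
Let $(M,E)$ be a dense pair of models of a stably controlled geometric theory of topological rings. Every $\LL^P$-definable group $G$ is $\LL^P$-definably isomorphic to
\[F\inv(H(E))=\{g\in K\mid F(g)\in H(E)\},\]
where $K$ is an $\LL$-definable group, $H$ is an $\LL^0$-definable group over $E$, and $F\colon K\to H(M)$ is an $\LL$-definable quasi-homomorphism with $D(F)\subseteq H(E)$. The group $G$ is small if and only if $F$ has finite fibres.

Conversely, for all such $K$, $H$ and $F$, the set $F\inv(H(E))$ is an $\LL^P$-definable subgroup of $K$.
\end{teoA}

For real closed and $p$-adically closed fields, $H$ is an algebraic group, and $K$ and $F$ are semialgebraic. As an example in the real case, let $K$ be $[0,1)^2$ with addition modulo $\Z^2$, let $H$ be the additive group and let $F(x,y)=y-\sqrt2x$. Then $G$ is a union of leaves of an irrational foliation of the torus. For small groups, Theorem A says that the group law is $\LL^0$-definable \emph{everywhere}, up to finitely many translations and a finite-to-one change of coordinates. The local theorem of \cite{BM21} follows (Remark \ref{R:local}). Stable control cannot be omitted (Proposition \ref{P:an}).

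Eleftheriou, G\"unayd\i n and Hieronymi \cite[Conjecture 7.8]{EGH20} proposed a description of the groups definable in tame expansions of o-minimal structures by a dense set. The case of strongly large groups was settled in \cite{E21}. Part (1) of the next theorem is their conjecture for dense pairs of real closed fields.

\begin{teoB}
Let $(M,E)$ be as in Theorem A and sufficiently saturated, and let $G$ be an $\LL^P$-definable group of large dimension $l$.
\begin{enumerate}
\item If $T$ is the theory of real closed fields, there are an exact sequence
\[1\longrightarrow N\longrightarrow U\longrightarrow Q\longrightarrow 1\]
and a surjective homomorphism $\tau\colon U\to G$, where $U$ and all the maps are $\bigvee$-definable in the pair, the group $N$ is $\bigvee$-definable in $\LL$ of dimension $l$, and $Q$ is definable and small.
\item For arbitrary $T$, the same holds for a definable subgroup of finite index in $G$, and the kernel of $\tau$ is then central and finitely generated.
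\end{enumerate}
\end{teoB}

The question in \cite{BM21} has a strong form, due to Baro and recorded in \cite[Question 3.9]{E20}: in a dense pair of real closed fields, is every group definable in the structure induced on $E$ definably isomorphic to a group definable in the field $E$? The answer is negative, also in the $p$-adic case.

\begin{teoC}
Every dense pair $(M,E)$ of real closed or $p$-adically closed fields has a definable abelian group $G\subseteq E^2$ which is not $\LL^P$-definably isomorphic to any group definable in the field $E$.
\end{teoC}

Section \ref{S:rank} introduces a rank which replaces the honest definitions used in \cite{BM21}. In Section \ref{S:hull}, we embed $G$ in an $\LL$-definable group $K$. This step is a group chunk argument of the kind used in \cite{E20,PPP22,PPR25}. We give it in full because we must keep track of the part of a generic element which lies in $E$. As in \cite{HP94,BlM14}, these parts form a group configuration. The main work is in Section \ref{S:quasi}, where we turn this one configuration into a map defined on a whole subgroup of finite index. Theorems A and B are proved in Section \ref{S:groups}, and Theorem C in Section \ref{S:small}. We do not treat interpretable groups, and the conjecture of \cite{EGH20} is not settled here for other o-minimal theories.

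\section{Ranks in dense pairs}\label{S:rank}

We refer to \cite[Definition 1.4]{BM21} for geometric theories of topological rings. Such a theory $T$ has Skolem functions and eliminates $\exists^\infty$, and $\acl=\dcl$ satisfies exchange. The resulting dimension $\dim$ is therefore definable in families.

The theory $T$ is \emph{stably controlled} \cite[Definition 3.1]{BM21} if there is a strongly minimal theory $T^0$ in a language $\LL^0\subseteq\LL$, with elimination of quantifiers and of imaginaries, such that every model of $T$ is a definably closed $\LL^0$-substructure of a model of $T^0$, and $\dim$ agrees with Morley rank in $T^0$. The superscripts $0$ and $P$ refer to $T^0$ and to the theory of dense pairs, respectively.

\medskip
{\bf Throughout, $(M,E)$ is a sufficiently saturated and homogeneous dense pair of models of $T$. Except in Section \ref{S:an}, the theory $T$ is stably controlled.}
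\medskip

\begin{notation}
Sets of parameters have size less than the degree of saturation. For $B\subseteq M$, we write $B_E=B\cap E$ and $\cl B=\dcl^P(B)$. The set $B$ is \emph{closed} if $B=\cl B$, and \emph{special} if it is independent from $E$ over $B_E$. Finally, $\Omega=\acl^0(M)$, which is a model of $T^0$.
\end{notation}

\begin{fact}[{\cite{vD98,BDO11}; see \cite[Fact 1.8, Remark 1.9 and Lemma 3.2]{BM21}}]\label{F:pairs}
\leavevmode
\begin{enumerate}
\item Every non-algebraic $\LL$-type in one variable over a set $B$ is realised both in $E$ and outside $\dcl(BE)$.
\item An $\LL$-elementary bijection between special sets which preserves $P$ is $\LL^P$-elementary.
\item If $B$ is special, then $\cl B=\dcl(B)$ and $\cl B_E=\dcl(B_E)$.
\item Every closed set is special.
\end{enumerate}
Only the last item uses stable control.
\end{fact}

\begin{remark}\label{R:special}
Suppose that $B$ is special, that $e$ is a tuple in $E$, and that $\dim(a/Be)=\dim(a/BE)$. By transitivity, $Bae$ is independent from $E$ over $B_Ee$. Hence $Bae$ is special and $\cl{Bae}_E=\dcl(B_Ee)$.
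\end{remark}

\begin{remark}\label{R:control}
Let $C=\dcl(C)$ be a subset of $M$, so $C=M\cap\acl^0(C)$. For a tuple $c$ in $\acl^0(C)$, the finite set of conjugates of $c$ over $M$ is coded in $M\cap\acl^0(C)=C$. A tuple of $M$ satisfies an $\LL^0$-formula $\varphi(x,c)$ if and only if it satisfies $\varphi(x,c')$ for all these conjugates $c'$. Therefore the trace of $\varphi(x,c)$ on $M$ is $\LL_C$-definable, and the $\LL^0$-type over $C$ of a tuple of $M$ is stationary.
\end{remark}

Let $B$ be closed and $a$ a finite tuple. By Remark \ref{R:special}, the set $\cl{Ba}_E$ has a finite basis $e$ over $B_E$. Since $B$ and $\cl{Ba}$ are special, we have $\dim(e/B)=|e|$ and $\dim(a/Be)=\dim(a/BE)$. The following is the analogue of the Lascar rank in a pair of algebraically closed fields.

\begin{definition}
The \emph{rank} of $a$ over $B$ is $\rk(a/B)=(\dim(a/BE),|e|)$, an element of $\N^2$ with the lexicographic order. For arbitrary $B$, set $\rk(a/B)=\rk(a/\cl B)$.
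\end{definition}

\begin{lemma}\label{L:rank}
Let $B\subseteq C$ be closed.
\begin{enumerate}
\item The rank $\rk(a/B)$ depends only on $\cl{Ba}$, and $\rk(ab/B)=\rk(a/Bb)+\rk(b/B)$.
\item We have $\rk(a/C)\le\rk(a/B)$, and some realisation of $\tp^P(a/B)$ has rank $\rk(a/B)$ over $C$.
\item For each $\rho$ in $\N^2$, the condition $\rk(x/B)\ge\rho$ is type-definable over $B$. Every non-empty $\LL^P_B$-definable set has an element of maximal rank over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\cl{Ba}\subseteq\dcl(BEa)$, and that both coordinates are additive in towers.

For (2), let $e$ be as above. If $\dim(a/CE)=\dim(a/BE)$, then Remark \ref{R:special} gives $\cl{Ca}_E=\dcl(C_Ee)$. This proves the inequality. By Fact \ref{F:pairs}(1), we can realise $\tp(ea/B)$ one coordinate at a time by a tuple $e'a'$ such that $e'$ lies in $E$, $\dim(e'/C)=|e|$ and $\dim(a'/CE)=\dim(a/Be)$. By Remark \ref{R:special} and Fact \ref{F:pairs}(2), the tuple $a'$ is as required.

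For (3), let $(Y_z)_{z\in M^{s}}$ be an $\LL_B$-definable family of sets of dimension at most $l$. By Remark \ref{R:special}, every element of $\bigcup_{z\in E^s}Y_z$ has rank at most $(l,s)$ over $B$. Conversely, every tuple of rank $(l,s)$ lies in such a union. Both assertions follow by compactness.
\end{proof}

The maximal rank $(l,s)$ in (3) is the \emph{rank} of the definable set, and the elements attaining it are \emph{generic} over $B$. By (2), the rank of a set does not depend on $B$. The integer $l$ is its \emph{large dimension}; in the o-minimal case it agrees with the dimension of \cite[Section 6]{EGH20}. By contrast, we call an element $x$ of an $\LL_B$-definable set $X$ \emph{$\LL$-generic} over $B$ if $\dim(x/B)=\dim X$. In both senses, $x_1,\ldots,x_n$ are \emph{independent} generics if each is generic over $B$ and the preceding ones.

In a definable group, additivity has its usual consequences. If $x$ is generic over $Bg$, so are $gx$ and $xg$. If $x$ and $y$ are independent generics, so are any two of $x$, $y$ and $xy$.

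\section{The hull of a definable group}\label{S:hull}

{\bf In Sections \ref{S:hull} to \ref{S:groups}, we fix an $\LL^P$-definable group $G$ of rank $(l,s)$ and put $d=l+s$. We also fix an $|\LL|^+$-saturated elementary substructure $A$ of the pair over which $G$ is defined.}

\begin{lemma}\label{L:present}
After replacing $G$ by an $\LL^P_A$-definably isomorphic copy, there are an $\LL_A$-definable set $X$ and a coordinate projection $e\colon X\to M^s$, with fibres of dimension at most $l$, having the following property. For every closed $B\supseteq A$, the generics of $G$ over $B$ are exactly the elements $x$ of $X$ with
\begin{equation}\label{E:adapted}
e(x)\in E^s,\qquad\dim(e(x)/B)=s,\qquad\dim(x/BE)\ge l.
\end{equation}
For such $x$, the set $Bx$ is special and $\cl{Bx}_E=\dcl(B_Ee(x))$. Thus $\tp(x/B)$ determines $\tp^P(x/B)$.
\end{lemma}

\begin{proof}
Let $a$ be generic over $A$. A basis of $\cl{Aa}_E$ over $A_E$ is the value at $a$ of an $\LL^P_A$-definable map $G\to E^s$, and $a$ has dimension $l$ over $A$ and this basis. The generics form a type-definable set. By compactness, there are therefore a single $\LL^P_A$-definable map $e\colon G\to E^s$ and an $\LL_A$-definable set $X_0$, whose fibres over the last $s$ coordinates have dimension at most $l$, such that $(a,e(a))$ lies in $X_0$ for all generic $a$. Replace $G$ by the graph of $e$.

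If $x$ in $X_0$ satisfies $e(x)\in E^s$ and $\dim(x/BE)\ge l$, then Remark \ref{R:special} shows that $Bx$ is special, that $\cl{Bx}_E=\dcl(B_Ee(x))$ and that $\rk(x/B)=(l,\dim(e(x)/B))$. Hence the generics of $G$ over $B$ are the elements of $G\cap X_0$ satisfying \eqref{E:adapted}.

The elements of $X_0$ satisfying \eqref{E:adapted} for $B=A$ form a type-definable set. On this set, the $\LL$-type over $A$ determines the $\LL^P$-type, by Fact \ref{F:pairs}(2). By compactness, $G$ agrees on it with some $\LL_A$-definable $X\subseteq X_0$. Since \eqref{E:adapted} for $B$ implies \eqref{E:adapted} for $A$, we are done.
\end{proof}

\begin{cor}[Transfer]\label{C:transfer}
Let $B\supseteq A$ be closed. The $\LL$-types over $B$ of $n$-tuples of independent generics of $G$ are exactly those of $n$-tuples of independent $\LL$-generics of $X$. Every $\LL^P_B$-definable map on $G^n$ agrees on such tuples with an $\LL_B$-definable map.
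\end{cor}

\begin{proof}
The set $X$ has dimension $d$, and $x$ in $X$ is $\LL$-generic over $B$ if and only if $\dim(e(x)/B)=s$ and $\dim(x/Be(x))=l$. By Fact \ref{F:pairs}(1), each such $\LL$-type has a realisation satisfying \eqref{E:adapted}. The first assertion follows by induction on $n$.

For independent generics $\bar x$ of $G$, we have $\cl{B\bar x}=\dcl(B\bar x)$, and $\tp(\bar x/B)$ determines $\tp^P(\bar x/B)$. The second assertion follows by compactness.
\end{proof}

\begin{prop}\label{P:hull}
Up to $\LL^P_A$-definable isomorphism, $G$ is a subgroup of an $\LL_A$-definable group $K$ of dimension $d$, equipped with an $\LL_A$-definable map $e\colon K\to M^s$, such that the following hold for every closed $B\supseteq A$.
\begin{enumerate}
\item An element $x$ of $K$ is a generic of $G$ over $B$ if and only if it is $\LL$-generic over $B$, $e(x)\in E^s$ and $\dim(x/BE)\ge l$.
\item Every $\LL$-generic type of $K$ over $B$ is realised by a generic of $G$ over $B$.
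\item If $x$ in $K$ is $\LL$-generic over a set $C\supseteq A$, then $\dim(e(x)/C)=s$.
\item If $x$ and $y$ are independent $\LL$-generics of $K$ over $A$, then each of $e(x)$, $e(y)$ and $e(xy)$ is $\LL$-definable over $A_E$ and the other two.
\end{enumerate}
\end{prop}

\begin{proof}
Call an $\LL$-definable subset of $X$ \emph{large} if its complement has dimension less than $d$. Let $\mathcal B$ be the group of $\LL$-definable bijections between large subsets of $X$, modulo agreement on a large subset.

For $g$ in $G$, let $\lambda_g$ be an $\LL_{\cl{Ag}}$-definable map which agrees with $x\mapsto gx$ on the generics of $G$ over $Ag$. By transfer, $g\mapsto\lambda_g$ is an embedding of $G$ into $\mathcal B$.

Let $m$, $m'$ and $r$ be $\LL_A$-definable maps which agree with $xy$, $x\inv y$ and $xy\inv$, respectively, on independent generics of $G$. Let $X_1$ be the set of $x$ in $X$ such that, for a large set of $z$, both $m(x,z)$ and $m'(x,z)$ lie in $X$ and
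\[m'(x,m(x,z))=z=m(x,m'(x,z)),\qquad r(m(x,z),z)=x.\]
The set $X_1$ is $\LL_A$-definable, and it is large by transfer. For $x$ in $X_1$, the map $m(x,\cdot)$ defines an element $m_x$ of $\mathcal B$, and $x\mapsto m_x$ is injective. If $x$ is generic in $G$ over $A$, then $m_x=\lambda_x$.

Now consider the subgroup
\[K=\{f\in\mathcal B\mid f\circ m_z=m_{f(z)}\text{ for a large set of }z\}\]
of $\mathcal B$. By transfer, it contains every $\lambda_g$, as well as $m_x$ for every $x$ which is $\LL$-generic over $A$. Shrinking $X_1$, we may identify it with a subset of $K$. Every $f$ in $K$ has the form $m_um_w\inv$ with $u,w$ in $X_1$. Since dimension is definable, $K$ is $\LL_A$-interpretable.

Let $z_0,\ldots,z_{2d}$ be independent $\LL$-generics over $A$. Given $f=m_um_w\inv$ in $K$, some $z_i$ is $\LL$-generic over $Auw$, because $\dim(uw/A)\le2d$. Then $fz_i$ lies in $X_1$. So $2d+1$ translates of $X_1$ cover $K$, and we may choose them over the model $A$. Hence $K$ is an $\LL_A$-definable group of dimension $d$.

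If $f$ is $\LL$-generic in $K$ over $A$ and $z$ is $\LL$-generic in $X$ over $Af$, then $u=fz$ and $z$ are independent $\LL$-generics of $X$. By transfer, $f=uz\inv=r(u,z)$ lies in $X_1$. Thus $K$ and $X$ have the same $\LL$-generics. Extend $e$ from $X_1$ to $K$ by a constant.

We have $f=\lambda_g$ if and only if there is some $x$ such that $x$ and $gx$ are generic in $G$ over $A$ and $fm_x=m_{gx}$. So the embedding of $G$ in $K$ has a type-definable graph, and is therefore definable. It is the identity on generics.

Items (1) to (3) now follow from Lemma \ref{L:present} and Corollary \ref{C:transfer}. If $x$ and $y$ are independent generics of $G$, then $e(xy)$ lies in $\cl{Axy}_E=\dcl(A_Ee(x)e(y))$, and the same holds with the roles of $x$, $y$ and $xy$ permuted. Transfer gives (4).
\end{proof}

\section{From a group configuration to a quasi-homomorphism}\label{S:quasi}

The aim of this section is the following result.

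\begin{prop}\label{P:quasi}
There are an elementary substructure $A'\supseteq A$ of the pair, an $\LL_{A'}$-definable normal subgroup $K_1$ of finite index in $K$, a connected $\LL^0$-definable group $S$ over $A'_E$ of Morley rank $s$, and an $\LL_{A'}$-definable quasi-homomorphism $F_1\colon K_1\to S(M)$ such that:
\begin{enumerate}
\item the defect of $F_1$ is central in $S$ and contained in $S(A'_E)$;
\item if $x$ in $K_1$ is $\LL$-generic over $A'$, then $F_1(x)$ and $e(x)$ are interalgebraic over $A'_E$.
\end{enumerate}
\end{prop}

We need two facts about $T^0$. In both, $\kk$ is an $|\LL^0|^+$-saturated model of $T^0$.

\begin{fact}[{Hrushovski; see \cite[Chapter 5, Theorem 4.5]{P96}}]\label{F:config}
Let $a_1,\ldots,a_6$ be finite tuples, and call $\{1,2,3\}$, $\{2,4,5\}$, $\{1,5,6\}$ and $\{3,4,6\}$ lines. Assume that each point of a line is algebraic over $\kk$ and the other two points of that line, and that any three non-collinear points are independent over $\kk$. Then there are a connected definable group $H$ over $\kk$ and independent generics $u$ and $v$ of $H$ such that $u$, $v$ and $uv$ are interalgebraic over $\kk$ with $a_1$, $a_2$ and $a_3$, respectively.
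\end{fact}

\begin{fact}[{Ziegler \cite{Z06}; see also \cite[Section 1]{BlM14}}]\label{F:Ziegler}
Let $u$ and $v$ lie in a group definable over $\kk$, and suppose that $u$, $v$ and $uv$ are pairwise independent over $\kk$. Then the types of $v$ and of $uv$ over $\kk$ have the same right stabiliser $S$. The group $S$ is connected, the coset $vS$ is defined over $\kk$, and $v$ is generic in it.
\end{fact}

{\bf In this section, a generic of $K$ means an $\LL$-generic.}
\medskip

Put $\kk=\acl^0(A_E)$, which is $|\LL^0|^+$-saturated. For $x$ generic in $K$ over $A$, write
\[[x]=\acl^0(A_Ee(x)).\]
By Proposition \ref{P:hull}(3), if $x$ is generic over $C\supseteq A$, then $[x]$ has rank $s$ over $\kk$ and is independent from $\acl^0(C)$ over $\kk$. We use this constantly.

Choose independent generics $a$, $b$ and $c$ of the subgroup $G$ over $A$. By Proposition \ref{P:hull}, the images under $e$ of $a,b,ab,c,bc,abc$ satisfy the hypotheses of Fact \ref{F:config}. We obtain a connected group $H$ over $\kk$ of Morley rank $s$, and generic elements $u$ in $H([a])$ and $v$ in $H([b])$ with $uv$ in $H([ab])$. Let $Z$ be the centre of $H$, and put $B=\dcl(Ab)$. Since $b$ is generic in $G$, the set $B$ is closed and $[b]=\acl^0(B_E)$.

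For \emph{every} generic $x$ of $K$ over $B$, define
\[\Phi(x)=\{w\in H([x])\mid wv\in H([xb])\}.\]

\begin{lemma}\label{L:Phi}
\leavevmode
\begin{enumerate}
\item The set $\Phi(x)$ is a coset $H(\kk)w$, and $w$ is generic in $H$ over $\kk$.
\item If $z$ and $x$ are independent generics over $B$, then $\Phi(zx)\Phi(x)\inv\subseteq H([z])$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\Phi(x)$ is not empty. Choose a realisation $a'$ of $\tp(a/B)$ which is generic over $Bx$. By Remark \ref{R:control}, the tuples $(e(a),e(ab))$ and $(e(a'),e(a'b))$ have the same $\LL^0$-type over $\acl^0(B)$. Hence there is some $u'$ in $H([a'])$ with $u'v$ in $H([a'b])$.

The element $z=xa'^{-1}$ is generic over $Bx$, and $x=za'$ and $xb=z(a'b)$. By Proposition \ref{P:hull}(4),
\[u'\in\acl^0(\kk,e(z),e(x))\qquad\text{and}\qquad u'v\in\acl^0(\kk,e(z),e(xb)).\]
Witness these two relations by $\LL^0$-formulae over $\kk$ which have boundedly many solutions for all values of their parameters. The existence of some $u'$ in $H$ satisfying both is a property of $e(z)$ over $\acl^0(Bx)$. Since $e(z)$ is independent from this set over the model $\kk$, some tuple in $\kk$ has the same property. A witness for this tuple lies in $\Phi(x)$.

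If $w$ and $w'$ lie in $\Phi(x)$, then $w'w\inv=(w'v)(wv)\inv$ has coordinates in $[x]\cap[xb]=\kk$, because $x$ and $xb$ are independent generics over $A$. So $\Phi(x)=H(\kk)w$. The element $v$ has rank $s$ over $[xb]$ and is algebraic over $[xb]$ and $w$. Thus $w$ has rank $s$ over $\kk$.

For (2), take $w$ in $\Phi(x)$ and $w'$ in $\Phi(zx)$. The element $w'w\inv=(w'v)(wv)\inv$ is algebraic both over $[z][x]$ and over $[z][xb]$. As $z$, $x$ and $xb$ are independent generics over $A$, it lies in $H([z])$.
\end{proof}

We now study how $\Phi$ behaves under right translations by arbitrary elements.

\begin{lemma}\label{L:someall}
Let $g$ be in $K$, let $Bg\subseteq C\subseteq M$, and let $y$ be in $H(\acl^0(C))$. Suppose that $\Phi(xg)=\Phi(x)y$ for some $x$ generic over $C$. Then $y$ is algebraic over $Bg$, and $\Phi(x'g)=\Phi(x')y$ for every $x'$ generic over $Bg$.
\end{lemma}

\begin{proof}
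The element $y$ is algebraic over $Bgx$ and over $C$, hence over $Bg$. Passing through a third generic, we may assume that $x'$ is generic over $Bgx$. Put $z=x'x\inv$ and choose $w$ in $\Phi(x)$, $w'$ in $\Phi(x')$ and $w''$ in $\Phi(x'g)$. Since $wy$ lies in $\Phi(xg)$, Lemma \ref{L:Phi}(2) shows that $w'w\inv$ and $w''(wy)\inv$ lie in $H([z])$. Hence so does
\[w''(w'y)\inv=w''(wy)\inv\cdot(w'w\inv)\inv.\]
This element is also algebraic over $Bgx'$, and $z$ is generic over $Bgx'$. So it lies in $H(\kk)$, as required.
\end{proof}

By Lemma \ref{L:someall}, the set
\[W=\{(g,y)\in K\times H\mid y\in\acl^0(Bg)\text{ and }\Phi(xg)=\Phi(x)y\text{ for $x$ generic over $Bg$}\}\]
is a subgroup of $K\times H$. Let $K'$ be its projection to $K$.

\begin{lemma}\label{L:W}
\leavevmode
\begin{enumerate}
\item The pair $(1,y)$ lies in $W$ if and only if $y$ lies in $Z(\kk)$.
\item If $(g,y)$ lies in $W$ and $g$ is generic over $B$, then $y$ and $e(g)$ are interalgebraic over $\kk$.
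\item The index of $K'$ in $K$ is at most $|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that $(1,y)$ lies in $W$, and take $w$ in $\Phi(x)$ with $x$ generic over $B$. Then $w$ is generic in $H$ over $\acl^0(B)$, which contains $y$, and $wyw\inv$ is an element $y_0$ of $H(\kk)$. Since $H$ is connected, every generic over $\acl^0(B)$ conjugates $y$ to $y_0$. So the centraliser of $y$ is generic, and equals $H$. Hence $y=y_0$ lies in $Z(\kk)$. The converse is clear.

For (2), let $x$ be generic over $Bg$ and take $w$ in $\Phi(x)$. As $wy$ lies in $\Phi(xg)$, the element $y$ is algebraic over $[x][g]$. It also lies in $\acl^0(Bg)$, which is independent from $[x]$ over $[g]$. So $y$ lies in $H([g])$. Since $wy$ has rank $s$ over $[x]$, the element $y$ has rank $s$ over $\kk$.

For (3), consider elements $g_i$ of $K$, for $i<|A|^+$. Let $x$ and $z$ be independent generics over $B$ and all the $g_i$. Choose $w_i$ in $\Phi(xg_i)$ and $w_i'$ in $\Phi(zxg_i)$. All the elements $w_i'w_i\inv$ lie in $H([z])$, which has size at most $|A|$. So $w_i'w_i\inv=w_j'w_j\inv$ for some $i\ne j$, that is,
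\[y:=w_i\inv w_j=w_i'^{-1}w_j'.\]
Put $C=Bg_ig_j$. The element $y$ is algebraic over $Cx$ and over $C\cup\{zx\}$. Since $x$ and $zx$ are independent over $C$, it is algebraic over $C$. Now $\Phi(xg_j)=\Phi(xg_i)y$ and $xg_i$ is generic over $C$. By Lemma \ref{L:someall}, the pair $(g_i\inv g_j,y)$ lies in $W$.
\end{proof}

\begin{remark}\label{R:index}
Suppose that a subgroup of $K$ has index at most $|A|$ and is a union of at most $|A|$ definable sets. Then its complement is also such a union. By saturation, the subgroup is the union of finitely many of the given sets, and it has finite index.
\end{remark}

\begin{lemma}\label{L:section}
The group $K'$ is $\LL_B$-definable and has finite index in $K$. There are an $\LL^0$-definable group $H'$ over $B_E$ and an $\LL_B$-definable quasi-homomorphism $F'\colon K'\to H'(M)$, whose defect is central in $H'$ and contained in $H'(B_E)$, such that $F'(g)$ and $e(g)$ are interalgebraic over $B_E$ whenever $g$ is generic over $B$.
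\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of automorphisms of $\Omega$ fixing $M\cup[b]$ pointwise. It preserves each $\Phi(x)$, and hence $W$. Fix $(g,y)$ in $W$. By Lemma \ref{L:W}(1), the map $\sigma\mapsto\sigma(y)y\inv$ is a homomorphism from $\Gamma$ onto a finite subgroup $Z_g$ of $Z(\kk)$. The class $\bar y$ of $y$ in $H/Z_g$ is fixed by $\Gamma$, so it lies in $\dcl^0(M\gamma)$ for some finite tuple $\gamma$ in $[b]$.

The set of conjugates of $(\bar y,\gamma)$ over $M$ is coded in $M\cap\acl^0(Bg)=\dcl(Bg)$, and $\bar y$ is $\LL^0$-definable over this code and $\gamma$. Therefore
\[\bar y=t(\mu(g),\gamma)\]
for an $\LL_B$-definable map $\mu$ and a map $t$ which is $\LL^0$-definable without parameters.

\begin{claim}
There is an $\LL_B$-definable set containing $g$ such that, for each of its elements $g'$, the value $t(\mu(g'),\gamma)$ is a coset of $Z_g$ and $(g',y')$ lies in $W$ for all $y'$ in this coset.
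\end{claim}

\begin{claimproof}
Let $x$ be generic over $Bg$ and take $w$ in $\Phi(x)$. The relation $w\in\Phi(x)$ is witnessed by an $\LL^0$-formula $\varphi_1(w,e(x),e(xb))$ over $[b]$, which says that $w$ lies in $H$ and gives explicit algebraic relations over $\kk$ for $w$ and $wv$. For any generic $x'$ over $B$, all solutions of $\varphi_1(\cdot,e(x'),e(x'b))$ lie in $\Phi(x')$. Similarly, let $\varphi_2$ witness $wy\in\Phi(xg)$.

Let $\theta(g',x')$ say that $t(\mu(g'),\gamma)$ is a coset of $Z_g$ and that, for some $y'$ in this coset and some $w'$, we have
\[\varphi_1(w',e(x'),e(x'b))\quad\text{and}\quad\varphi_2(w'y',e(x'g'),e(x'g'b)).\]
By Remark \ref{R:control}, the condition $\theta$ is $\LL_B$-definable. So is the set of $g'$ for which $\theta(g',K)$ has dimension $d$, and this set contains $g$. For $g'$ in it, choose $x'$ generic over $Bg'$ satisfying $\theta(g',x')$. Then $\Phi(x'g')=\Phi(x')y'$ for some $y'$ in the coset, and hence for all of them.
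\end{claimproof}

By Lemma \ref{L:W}(3) and Remark \ref{R:index}, finitely many of these sets cover $K'$, and $K'$ has finite index. The corresponding groups $Z_g$ generate a finite subgroup $Z_0$ of $Z(\kk)$. Combining the finitely many cases, we obtain a map
\[F_0\colon K'\to H_0=H/Z_0,\qquad F_0(g)=t(\mu(g),\gamma),\]
with new $t$, $\mu$ and $\gamma$, such that $F_0(g)$ is the class of some $y$ with $(g,y)$ in $W$.

By Lemma \ref{L:W}(1), the defect of $F_0$ lies in the image of $Z(\kk)$, a set of size at most $|A|$. Each value is attained on an $\LL_B$-definable subset of $K'\times K'$, so the defect is finite by saturation. Enlarging $\gamma$, we may assume that $H_0$ is defined over $\gamma$.

We now make the values lie in $M$ by a restriction of scalars. Let $\Sigma$ be the finite set of conjugates of $\gamma$ over $M$, which is coded in $B_E$. For $\delta$ in $\Sigma$, let $H_\delta$ be the corresponding conjugate of $H_0$. By elimination of imaginaries in $T^0$, the product $H'=\prod_{\delta\in\Sigma}H_\delta$ is an $\LL^0$-definable group over $B_E$. The element
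\[F'(g)=\bigl(t(\mu(g),\delta)\bigr)_{\delta\in\Sigma}\]
is fixed by all automorphisms of $\Omega$ over $M$, so it lies in $H'(M)$. The map $F'$ is $\LL_B$-definable.

The coordinates of a point of $H'(M)$ are the conjugates over $M$ of its $\gamma$-coordinate. Hence the defect of $F'$ is finite and central, and has coordinates in $M\cap[b]=B_E$. For the same reason, the last assertion follows from Lemma \ref{L:W}(2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:quasi}]
It remains to cut $H'$ down to a connected group of rank $s$. Let $\Lambda$ be the central subgroup of $H'$ generated by $D(F')$. For $x$ in $K'$ generic over $B$, let $S_x$ be the right stabiliser of $\tp^0(F'(x)/[b])$.

If $z$ and $x$ are independent generics of $K'$ over $B$, then $F'(z)$, $F'(x)$ and their product, which lies in $D(F')F'(zx)$, are pairwise independent over $[b]$. By Fact \ref{F:Ziegler}, we have $S_x=S_{zx}$. Hence $S=S_x$ does not depend on $x$. It is connected of Morley rank $s$, and the coset $F'(x)S$ is defined over $[b]$. By Remark \ref{R:control}, the group $S$ is defined over $B_E$.

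The set $K''=\{g\in K'\mid F'(g)\in\Lambda S\}$ is a subgroup, and a countable union of $\LL_B$-definable sets. Given $|A|^+$ elements $g_i$ of $K'$, choose $x$ in $K'$ generic over $B$ and all of them. Two of the cosets $F'(xg_i)S$ and $F'(xg_j)S$ coincide, since all are defined over $[b]$. Then $g_i\inv g_j$ lies in $K''$. By Remark \ref{R:index}, the group $K''$ is $\LL_B$-definable of finite index, and $F'(K'')$ is covered by finitely many cosets $\lambda S$ with $\lambda$ in $\Lambda$.

Put $F_1(g)=\lambda\inv F'(g)$, where $\lambda S$ is the first of these cosets containing $F'(g)$. The defect of $F_1$ is a finite subset of $\Lambda\cap S$. Finally, let $K_1$ be the intersection of the conjugates of $K''$ in $K$, and let $A'$ be an elementary substructure of the pair containing $B$.
\end{proof}

\section{Definable groups}\label{S:groups}

Keep the notation of Proposition \ref{P:quasi}, and put $G_1=G\cap K_1$ and $\Pi=K/K_1$. We represent the elements of the finite group $\Pi$ by points of $E$.

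\begin{theorem}\label{T:main}
We have $G_1=F_1\inv(S(E))$. Moreover, let $H=S^\Pi\rtimes\Pi$ be the wreath product. There is an $\LL$-definable quasi-homomorphism $F\colon K\to H(M)$, whose defect lies in $H(E)$ and in the centre of $S^\Pi$, such that $G=F\inv(H(E))$.
\end{theorem}

\begin{proof}
If $x$ in $G_1$ is generic in $G$ over $A'$, then $e(x)$ lies in $E^s$. By Proposition \ref{P:quasi}(2), the point $F_1(x)$ lies in $S(E)$.

Let now $g$ be any element of $K_1$, and put $C=\cl{A'g}$. By Proposition \ref{P:hull}(2), there is some $x$ in $G_1$ which is generic in $G$ over $C$. Since $F_1(x)$ and the defect lie in $S(E)$, we have
\[F_1(g)\in S(E)\iff F_1(gx)\in S(E).\]
If $g$ lies in $G_1$, then $gx$ is generic in $G$, so both sides hold. Conversely, suppose that both sides hold. The element $gx$ is $\LL$-generic over $C$, so $e(gx)$ lies in $E^s$ by Proposition \ref{P:quasi}(2). Also $\dim(gx/CE)=\dim(x/CE)=l$. By Proposition \ref{P:hull}(1), the element $gx$ lies in $G$, and hence so does $g$. This proves the first assertion.

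By Proposition \ref{P:hull}(2), each coset $\pi$ of $K_1$ contains an element $t_\pi$ of $G$. Writing $\bar g$ for the image of $g$ in $\Pi$, set
\[F(g)=\Bigl(\bigl(F_1(t_\pi\inv\,g\,t_{\bar g\inv\pi})\bigr)_{\pi\in\Pi},\ \bar g\Bigr).\]
Here $\bar g$ acts on $S^\Pi$ by $(\bar g\cdot y)_\pi=y_{\bar g\inv\pi}$. The $\pi$-coordinate of $F(g)F(h)$ is
\[F_1(t_\pi\inv g\,t_{\bar g\inv\pi})\,F_1(t_{\bar g\inv\pi}\inv h\,t_{\bar h\inv\bar g\inv\pi}),\]
which differs from the $\pi$-coordinate of $F(gh)$ by an element of $D(F_1)$. So $D(F)\subseteq D(F_1)^\Pi$. Finally, $F(g)$ lies in $H(E)$ if and only if all the elements $t_\pi\inv g\,t_{\bar g\inv\pi}$ lie in $G_1$, that is, if and only if $g$ lies in $G$.
\end{proof}

\begin{lemma}\label{L:fibres}
Suppose that $G=F\inv(H(E))$ as in Theorem A. Every $\LL$-definable subset of $G$ has dimension at most $l$. The set $F\inv(D(F))$ has dimension exactly $l$, and every fibre of $F$ is contained in one of its translates.
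\end{lemma}

\begin{proof}
Let $C$ be a closed set over which everything is defined. By Fact \ref{F:pairs}(1), an $\LL$-definable set of dimension $n$ contains a point of dimension $n$ over $CE$. This gives the first assertion, which applies to $F\inv(D(F))$.

If $F(g)=F(g')$, then $F(g'g\inv)=F(g'g\inv)F(g)F(g')\inv$ lies in $D(F)$. This gives the last assertion. If $x$ is generic in $G$ over $C$, then $F(x)$ lies in $H(E)$, so $\dim(x/C,F(x))\ge l$. Hence the fibre through $x$ has dimension at least $l$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The converse is immediate: as $F(1)$ lies in $D(F)$ and $D(F)\subseteq H(E)$, the set $F\inv(H(E))$ contains $1$ and is closed under products and inverses.

For a sufficiently saturated pair, the required presentation is given by Proposition \ref{P:hull} and Theorem \ref{T:main}. If $G$ is small, then $l=0$, so the fibres of $F$ are finite by Lemma \ref{L:fibres}. If the fibres are finite, Skolem functions show that $G$ is small.

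Once the formulae and the size of the defect are fixed, the existence of a presentation is a first-order property of the parameters defining $G$. So the theorem descends from a saturated elementary extension to every dense pair.
\end{proof}

\begin{remark}\label{R:local}
Suppose that $G$ is small, so $d=s$. The map $F_1$ has finite fibres, and $K_1$ has the same dimension as the connected group $S$. Let $a$ and $b$ be independent generics of $G_1$. By generic continuity, $F_1$ restricts to homeomorphisms from neighbourhoods of $a$, $b$ and $ab$ onto open subsets of $S(M)$, and $F_1(x)F_1(y)F_1(xy)\inv$ is constant near $(a,b)$. These homeomorphisms identify $G_1$ with $S(E)$ on the neighbourhoods. Absorbing the constant into the third one, we recover the local description in \cite[Theorem B]{BM21}.

At the other extreme, if $s=0$ then $S$ is trivial, and $G=K$ is $\LL$-definable. Compare \cite{E21}.
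\end{remark}

We turn to Theorem B. The $\bigvee$-definable groups below are countable unions of definable sets on which the operations are definable. The idea of making such a group definable by dividing by a lattice comes from \cite{EP12}. To find the lattice, we use the following theorem.

\begin{fact}[{Schreiber \cite{S73}; see \cite[Theorem 2.2]{F19}}]\label{F:Schreiber}
Let $\Theta$ be a non-empty subset of $\Z^r$ with $\Theta-\Theta\subseteq\Theta+D$ for some finite $D$. Then $\Theta$ is at finite Hausdorff distance from a linear subspace of $\R^r$.
\end{fact}

\begin{proof}[Proof of Theorem B]
For (1), use the presentation $G=F\inv(H(E))$ of Theorem \ref{T:main}. For (2), replace $G$, $K$, $F$, $H$ and $\Pi$ by $G_1$, $K_1$, $F_1$, $S$ and the trivial group; this does not change $l$.

In both cases, let $\Lambda$ be the group generated by the conjugates of $D(F)$. It is a finitely generated abelian subgroup of $H(E)$ which is normal in $H$, and $H$ acts on it through $\Pi$. Put
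\[N=F\inv(\Lambda),\qquad X=F(G),\qquad Y=\Lambda X,\qquad\Theta=\Lambda\cap X.\]
The map $F$ induces a homomorphism from $K$ to $H/\Lambda$ with kernel $N\le G$. So $Y$ is a subgroup of $H(E)$, and $G/N\cong Y/\Lambda$. The group $N$ is a countable union of fibres of $F$. Hence it is $\bigvee$-definable in $\LL$, and it has dimension $l$ by Lemma \ref{L:fibres}.

Since the defect has finitely many conjugates, for every $n$ there is a finite set $D_n\subseteq\Lambda$ with
\begin{equation}\label{E:words}
(X\cup X\inv)^n\subseteq D_nX.
\end{equation}
Intersecting with $\Lambda$, we get $\Theta\inv\Theta\subseteq D_2\Theta$, and $x\Theta x\inv\subseteq D_3\Theta$ for all $x$ in $X$. By Fact \ref{F:Schreiber}, the image of $\Theta$ in $\R^r=\Lambda\otimes\R$ is at finite Hausdorff distance from a subspace $V_0$. As $X$ maps onto $\Pi$, the second inclusion shows that $V_0$ is $\Pi$-invariant.

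\begin{claim}
There are an abelian group $V=\bigcup_nV(n)$, which is $\bigvee$-definable in $E$ and carries a $\bigvee$-definable action of $\Pi$, and a $\Pi$-equivariant homomorphism $p\colon\Lambda\to V$ with the following properties. The sets $V(n)$ are definable, symmetric and $\Pi$-invariant, with $V(n)+V(m)\subseteq V(n+m)$, and:
\begin{itemize}
\item[(a)] for every $n$ and every finite $D\subseteq\Lambda$, only finitely many $\lambda$ in $D\Theta$ satisfy $p(\lambda)\in V(n)$;
\item[(b)] $V=p(\Theta)+V(n_0)$ for some $n_0$.
\end{itemize}
In case (2), the group $V$ is finitely generated.
\end{claim}

\begin{claimproof}
In case (2), choose a subgroup $\Lambda_0$ of $\Lambda$ which spans a complement of $V_0$. Let $p$ be the projection onto $V=\Lambda/\Lambda_0$, represented as a countable subset of $E$, and let the $V(n)$ be the balls of a word metric. A set which is within bounded distance of two complementary subspaces is bounded, which gives (a). Every point of $\R^r$ is within a fixed distance of the image of $\Lambda_0\Theta$, which gives (b).

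In case (1), the subspace $V_0$ may have no rational $\Pi$-invariant complement, so we argue differently. The $\Pi$-equivariant idempotent endomorphisms of $\R^r$ of rank $\dim V_0$ form a semialgebraic set over $\Q$, in which the points with real algebraic entries are dense. By Maschke's theorem, one element of this set has image $V_0$. So there is an element $p$ with real algebraic entries which is injective on $V_0$, and thus maps $V_0$ onto $p(\R^r)$.

Fix a $\Pi$-invariant Euclidean norm defined over $\Q$. The real closed field $E$ contains the real algebraic numbers, so we may let $V(n)$ be the set of vectors in $p(E^r)$ of norm at most $n$. Injectivity of $p$ on $V_0$ gives (a). The set $p(\Theta)$ is at finite Hausdorff distance from $p(\R^r)$, and each element of $V$ is within distance $1$ of a real algebraic point of $V$. This gives (b).
\end{claimproof}

Let $Y$ act on $V$ through $\Pi$. By equivariance,
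\[\widetilde\Lambda=\{(p(\lambda),\lambda)\mid\lambda\in\Lambda\}\]
is a normal subgroup of $V\rtimes Y$. We show that the quotient is definable.

Every coset of $\widetilde\Lambda$ contains a pair $(v,x)$ with $x$ in $X$. By (b), it then contains a pair $(v-p(\theta),\theta\inv x)$, with $\theta$ in $\Theta$, whose first coordinate lies in $V(n_0)$. By \eqref{E:words}, the second coordinate lies in $D_2X$. Hence there is some $n_1$ such that the definable set $C=V(n_1)\times X$ meets every coset.

By \eqref{E:words} and (a), each set $(C\cup C\inv)^n$ contains only finitely many elements of $\widetilde\Lambda$. Therefore congruence modulo $\widetilde\Lambda$ is a definable equivalence relation on $C$, with finite classes of bounded size, and the multiplication of classes is definable. Finite sets are coded in $T^0$ and $T$ has Skolem functions, so we can definably choose a representative in each class. We obtain a definable group
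\[Q\cong(V\rtimes Y)/\widetilde\Lambda\]
whose underlying set is contained in $C$. As $C$ lies in a power of $E$, the group $Q$ is small.

The map $(v,x)\mapsto x\Lambda$ is a surjective homomorphism from $Q$ to $Y/\Lambda$. Consider the fibre product
\[U=\{(g,(v,x))\in G\times Q\mid F(g)\in\Lambda x\}.\]
It is a $\bigvee$-definable subgroup of $G\times Q$, and both projections are surjective. The projection to $Q$ has kernel $N\times\{1\}$. Let $\tau$ be the projection to $G$. In case (2), its kernel is $(V\times\Lambda)/\widetilde\Lambda\cong V$, which is central and finitely generated.
\end{proof}

\section{Small groups which do not come from the predicate}\label{S:small}

{\bf In this section, $T$ is the theory of real closed or of $p$-adically closed fields.}

\begin{lemma}\label{L:hom}
Let $\Gamma$ be a group definable in the field $E$. Every $\LL^P$-definable homomorphism $\chi\colon\Gamma\to(E,+)$ is definable in the field $E$.
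\end{lemma}

\begin{proof}
Choose a closed set $B$ such that $\chi$ is defined over $B$ and $\Gamma$ over $B_E$. For $g$ in $\Gamma$, the value $\chi(g)$ lies in $\cl{Bg}_E=\dcl(B_Eg)$. By compactness, there are $\LL_{B_E}$-definable functions $f_1,\ldots,f_n$ such that $\chi(g)\in\{f_1(g),\ldots,f_n(g)\}$ for all $g$. The same holds for every conjugate of $\chi$ under the automorphisms of the pair over $B_E$.

Two distinct conjugates agree on a subgroup of infinite index, since $(E,+)$ is torsion-free. By B.~H.~Neumann's lemma, $\Gamma$ is not a finite union of such subgroups. If there were $n+1$ conjugates, they would therefore take pairwise distinct values at some point, which is impossible. So $\chi$ has at most $n$ conjugates.

Call two points of $\Gamma\times E$ equivalent if they lie on the graphs of the same conjugates of $\chi$. This equivalence relation has finitely many classes and is $\LL^P$-definable over $B_E$. By Fact \ref{F:pairs}(2), it is definable in the field $E$. The graph of $\chi$ is a union of classes, so it is definable in $E$ as well.
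\end{proof}

\begin{proof}[Proof of Theorem C]
Fix $\alpha$ in $M\setminus E$. Let $I$ be the interval $[0,1)$ in the real case, and the valuation ring of $M$ in the $p$-adic case. Put
\[G=\{(x,y)\in E^2\mid x+\alpha y\in I\}.\]
In the $p$-adic case, $G$ is a subgroup of $(E^2,+)$. In the real case, it is a group under addition modulo $(1,0)$. In both cases, the second projection $G\to(E,+)$ is a homomorphism, and it is surjective by density.

Suppose that $\varphi\colon\Gamma\to G$ is an $\LL^P$-definable isomorphism, with $\Gamma$ definable in the field $E$. This persists in elementary extensions, so we may assume that the pair is sufficiently saturated. By Lemma \ref{L:hom}, the composite $\Gamma\to G\to E$ is definable in $E$. By Skolem functions, it has a definable right inverse as a map of sets. Composing with $\varphi$, we obtain an $\LL^P$-definable function $\sigma\colon E\to E$ with $\sigma(y)+\alpha y\in I$ for all $y$ in $E$.

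As in the proof of Lemma \ref{L:hom}, there are $\LL_E$-definable functions $f_1,\ldots,f_n$ such that $\sigma(y)$ is always one of the $f_i(y)$. Consider the $\LL_E$-definable set
\[J=\{\beta\in M\mid\text{for all but finitely many $y$ in $M$, some $f_i(y)+\beta y$ lies in $I$}\}.\]
It contains $\alpha$, because an $\LL$-definable subset of $M$ which misses $E$ is finite.

The set $J$ has at most $n$ elements. Indeed, given $n+1$ of them, choose $y$ outside their exceptional sets and so large that $(\beta-\beta')y\notin I-I$ for any two of them. Then no two can use the same index $i$, which is absurd. Hence $\alpha$ is algebraic over $E$, so it lies in $E$. This is a contradiction.
\end{proof}

In the presentation of Theorem A, the group $K$ for this example is the strip $\{x+\alpha y\in I\}$ in $M^2$, and $F$ is its inclusion into $H(M)=M^2$. So $H$ is defined over $E$, as it must be, but the image of $F$ is not.

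\section{Digression: restricted analytic functions}\label{S:an}

The statement of Theorem A makes sense without stable control, if we let $H$ be any $\LL$-definable group over $E$. We show that it is false in this generality.

\medskip
{\bf In this section, $T$ is the theory of the real field with restricted analytic functions.}
\medskip

This is a geometric theory of topological rings, with NIP and elimination of imaginaries. It is o-minimal, and every non-zero germ at infinity of a definable function is asymptotic to a constant multiple of a rational power \cite{vD86}. The function $\exp$ is definable on each interval $[-n,n]$. Consider
\[G=\{(x,y)\in M\times M_{>0}\mid y\exp(x_0-x)\in E\text{ for some }x_0\in E\text{ with }|x-x_0|\le1\}.\]
If $(x,y)$ lies in $G$, then $y\exp(x_0-x)$ lies in $E$ for every $x_0$ in $E$ at finite distance from $x$. It follows that $G$ is a subgroup of $(M,+)\times(M_{>0},\cdot)$.

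\begin{prop}\label{P:an}
There is no $\LL^P$-definable bijection from $G$ onto a set of the form $F\inv(E^n)$, with $F$ an $\LL$-definable map.
\end{prop}

\begin{proof}
Suppose that $\varphi$ is such a bijection, with $\varphi$ and $F$ defined over an elementary substructure $A$ of the pair. By Fact \ref{F:pairs}(1), there is some $g=(x,y)$ in $G$ with $x>A$, $x\notin\dcl(AE)$ and $y>\dcl(Ax)$. In particular, $\dim(g/A)=2$. Put $c=F(\varphi(g))$, a tuple in $E$.

Every element of $\varphi(G)$ has dimension at most $1$ over $AE$. So the $\LL$-definable subset $F\inv(c)$ of $\varphi(G)$ has dimension at most $1$. If $c$ were in $A$, then $\varphi(g)$ would lie in $\dcl(At)$ for a single element $t$, necessarily outside $\dcl(AE)$. The set $At$ would be special, so $g$ would lie in $\dcl(At)$, contradicting $\dim(g/A)=2$. Hence some coordinate $c_1$ of $c$ is not in $A$.

For $x_0$ in $E$ with $|x-x_0|<1$, put $y_0=y\exp(x_0-x)$. By Remark \ref{R:special}, the set $Agx_0y_0$ is special, so $c_1$ lies in $\dcl(Agx_0)$. Using two values of $x_0$ which are independent over $Ag$, we get $c_1=h(g)$ for an $\LL_A$-definable function $h$.

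The set of $u$ near $x_0$ with $h(u,y_0\exp(u-x_0))=c_1$ is $\LL_{AE}$-definable and contains $x$, so it contains a neighbourhood of $x$. Thus $h$ is locally constant at $g$ along the arc $t\mapsto(x+t,y\exp t)$. Moreover, $h(x,\cdot)$ is not locally constant at $y$, since otherwise $c_1$ would lie in $E\cap\dcl(Ax)=A_E$.

By cell decomposition and polynomial boundedness, these properties persist on a region
\[R=\{(u,w)\mid u>a,\ w>u^m\}\]
containing $g$, with $m$ in $\N$ and $a>m$ in $A$. More precisely, on $R$ the function $h$ is strictly monotone in $w$ and locally constant along the arcs. For $(u,w)$ in $R$, the arc $(u+t,w\exp t)$ with $0\le t\le1$ stays in $R$, so $h$ is constant on it.

The set of $u\ge x$ such that $h(u,w)=c_1$ for some $w>u^m$ is definable, contains $x$, and is closed under adding elements of $[0,1]$. By o-minimality, it is $[x,\infty)$. The unique such $w$ is a positive definable function $f(u)$, and $f(u+1)=\exp(1)f(u)$ for all $u\ge x$. This contradicts the asymptotics of definable functions.
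\end{proof}

The group $G$ above does satisfy the conclusion of Theorem B(1): it is the sum of the small group $E\times E_{>0}$ and the $\bigvee$-definable group $\{(t,\exp t)\mid t\text{ finite}\}$. We leave two questions open.

\begin{question}
Does Theorem B(1) hold for dense pairs of arbitrary o-minimal expansions of real closed fields?
\end{question}

\begin{question}
Is every group interpretable in a dense pair of real closed fields a quotient of two groups of the form described in Theorem A?
\end{question}

\end{document}
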